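\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{para}[thm]{--}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\hh}{\hat h}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title{Polynomial growth of Hermite constants\\ under splitting conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Siegel lemma whose solution is totally split at finitely many
prescribed places, with a constant that is linear in the dimension and
independent of the discriminant. In particular, the Hermite constants, in
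the sense of Gaudron and R\'emond (\cite{GR17}), of the fields of totally
real and of totally $p$-adic numbers grow at most linearly. We also prove a
lower bound, of which the upper bound is essentially the square.
\end{abstract}

\noindent{\it Keywords:} Siegel's lemma, Hermite constants, heights, totally
real numbers

\section{Introduction}

Let $K$ be a number field of root discriminant $\delta_K$, and let
$W\subseteq K^N$ be a subspace of dimension $n$. Write $H$ for the absolute
height, formed with Euclidean norms at the infinite places. By the Siegel
lemma of Bombieri and Vaaler \cite{BV}, some nonzero $x\in W$ satisfies
$$H(x)\le (n\delta_K)^{1/2}\cdot H(W)^{1/n}.$$
Roy and Thunder \cite{RT} and Zhang \cite{Zh1} showed that the discriminant
disappears if $x$ may have arbitrary algebraic coordinates, and Zhang's
theorem gives the constant $\sqrt n$. The price is that nothing is known
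about the field generated by $x$. For instance, $x$ need not be totally real
when $K$ is.

To measure what can be achieved inside a given field $F\subseteq\Qb$,
Gaudron and R\'emond \cite{GR17} introduced its \emph{Hermite constants}
$c(F,n)$. We study their growth in $n$ when $F$ is defined by splitting
conditions. For the field $\Q^{\rm tr}$ of totally real numbers and the
field $\Q^{{\rm t}p}$ of totally $p$-adic numbers, Theorem \ref{main} has
the following consequence.

\medskip
\noindent{\bf Theorem.} \emph{For every $n\ge2$ and every prime $p$ we have}
$$\sqrt{n/2}\ \le\ c(\Q^{\rm tr},n)\ <\ 3n,\qquad
\sqrt{n/2}\cdot p^{\frac{1-2/n}{p-1}}\ \le\ c(\Q^{{\rm t}p},n)\ <\
3n\cdot p^{\frac2{p-1}}.$$

Thus, if $K$ is totally real, then $W\otimes\Qb$ contains a totally real
vector $x\neq0$ with $H(x)\le 3n\,H(W)^{1/n}$, however large $\delta_K$ is.
We do not determine the exact exponent of $n$, which lies between $\frac12$
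and $1$. Earlier work is discussed in \S\ref{s:herm}.

\medskip
\noindent{\bf Convention:} For a place $v$ of $K$, the absolute value
$|\cdot|_v$ extends the usual one on $\Q_v$, the field $\C_v$ is the
completed algebraic closure of $K_v$, and $\nu_v=[K_v:\Q_v]/[K:\Q]$. If $v$
is finite, $\pi_v$ is a uniformiser and $q_v$ is the order of the residue
field. We write $\EE$ for expectation, $\gamma$ for Euler's constant, and
$\psi=\Gamma'/\Gamma$.

\section{Hermite constants of totally split extensions}\label{s:herm}

This section fixes the terminology and places the result among the known
ones.

\begin{para}
An \emph{adelic space} over $K$ is a vector space $E\simeq K^n$ with norms
on the spaces $E\otimes\C_v$, obtained from the standard norms by a matrix
in ${\rm GL}_n(\mathbb A_K)$. The standard norm is Hermitian at infinite
places and is the maximum norm at finite places. For $0\ne x\in E$ put
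$h(x)=\sum_v\nu_v\log\norm x_v$. This extends in the usual way to the
algebraic points of the space $\PP$ of lines in $E$. Let $h(E)$ be the
height of a generator of $\bigwedge^nE$.

The space $E$ is \emph{semistable} if $h(E')/\dim E'\ge h(E)/n$ for every
subspace $E'\ne0$. This property survives extension of scalars. Every $E$
has a semistable subspace $E'\neq0$ with $h(E')/\dim E'\le h(E)/n$; see
\cite[\S2]{GR13}.
\end{para}

\begin{para}
For $F\subseteq\Qb$ set
$$c(F,n)=\sup_E\ \inf_{x\in\PP(F)}\ \exp\big(h(x)-h(E)/n\big),$$
where $E$ runs over the adelic spaces of dimension $n$ over number fields
contained in $F$. Then $c(\Q,n)^2$ is the classical Hermite constant. The
field $F$ is a \emph{Siegel field} if all $c(F,n)$ are finite. Gaudron and
R\'emond \cite{GR17} prove that
\begin{equation}\label{qbar}
c(\Qb,n)=\exp\Big(\frac12\Big(\frac12+\dots+\frac1n\Big)\Big),
\end{equation}
the upper bound being Zhang's (see \cite[\S3]{GR13}). For $n\ge2$ this
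number is less than $\sqrt n$. They also show that towers of bounded root
discriminant are Siegel fields, and that fields of infinite degree with the
Northcott property are not.
\end{para}

\begin{para}\label{sigma}
Let $\Sigma$ be a finite set of places of $K$ containing the infinite ones.
Let $K_\Sigma$ be the largest algebraic extension of $K$ in which every
$v\in\Sigma$ splits completely; in particular, real places stay real. Put
$$\kappa=\frac1{[K:\Q]}\sum_{v\in\Sigma,\ v\nmid\infty}\frac{\log q_v}{q_v-1}.$$
Neither $K_\Sigma$ nor $\kappa$ changes if $K$ is replaced by a finite
subextension of $K_\Sigma$, and $\Sigma$ by the set of places above it. We
obtain $\Q^{\rm tr}$, with $\kappa=0$, from $K=\Q$ and $\Sigma=\{\infty\}$.
We obtain $\Q^{{\rm t}p}$, with $\kappa=\frac{\log p}{p-1}$, from an
imaginary quadratic field in which $p$ splits and its places above $p$ and
$\infty$. The root discriminants of the subfields of $K_\Sigma$ are
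unbounded, and we know of no published upper bound for $c(K_\Sigma,n)$.
\end{para}

\begin{para}
On curves, totally split points of small height are found by rounding a
function whose zeros are locally rational. This method goes back to Robinson
\cite{Ro} and was developed by Bombieri and Zannier \cite{BZ}, Rumely
\cite{Ru} and Smith \cite{Sm}. Lower bounds on the projective line come from
the energy integrals of Fili and Petsche \cite{FP}, which give the constants
in our lower bound for $n=2$. Passing from dimension $2$ to dimension $n$ by
Hermite's induction costs a factor exponential in $n$, so we work on $\PP$
directly.

In \S\ref{s:gauss} we introduce a height adapted to products of
$K_v$-rational linear forms. In \S\ref{s:raise} we deform $E$ until the
successive minima of this height are almost equal. Raising minima by
changing norms in general position is an idea of Gaudron and R\'emond
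(\cite[\S3]{GR13}, \cite{GR17}); here we have to control what it costs. In
\S\ref{s:split} we round $n-1$ products of linear forms and take their
common zeros.
\end{para}

\begin{que}
Is $c(K_\Sigma,n)\ll\sqrt n\,e^{\kappa}$, with an absolute implied constant?
\end{que}

\section{Results on Gaussian heights}\label{s:gauss}

From now on $K$ and $\Sigma$ are as in \ref{sigma}, and $E$ is an adelic
space over $K$ of dimension $n\ge2$. The goal of this section is a lower
bound for the heights of subvarieties of $\PP$ whose loss is proportional to
the codimension.

\begin{para}
A \emph{Gaussian} element of $K_v$ is a standard real or complex normal
variable $g$, with $\EE|g|^2=1$, if $v$ is infinite. It is a Haar random
integer of $K_v$ if $v$ is finite. A Gaussian vector has independent
Gaussian coordinates in an orthonormal basis; its law is invariant under
isometries. With $G_{j,v}$ Gaussian in $K_v^j$, put
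$$a_j=\sum_{v\in\Sigma}\nu_v\,\EE\log\norm{G_{j,v}}_v,\qquad
D_j=a_1+\dots+a_j,\qquad D_0=0.$$
For $v$ real, complex and finite, the expectation equals respectively
\begin{equation}\label{aj}
\tfrac12\big(\psi(j/2)+\log2\big),\qquad \tfrac12\psi(j),\qquad
\frac{\log|\pi_v|_v}{q_v^j-1}.
\end{equation}
The sequence $a_j$ increases, and
\begin{equation}\label{abounds}
a_1\ge-\tfrac12(\gamma+\log2)-\kappa,\qquad
a_j\le\tfrac12\psi(j)\le\tfrac12\log j .
\end{equation}
By Gram--Schmidt, $k$ independent Gaussian vectors in dimension $n$ satisfy
\begin{equation}\label{wedge}
\sum_{v\in\Sigma}\nu_v\,\EE\log\norm{y_1\wedge\dots\wedge y_k}_v=D_n-D_{n-k}.
\end{equation}
\end{para}

\begin{para}\label{metric}
For $x\in E\otimes\C_v$ put $U_v(x)=\log\norm x_v$ if $v\notin\Sigma$, and
$$U_v(x)=\EE\log|\ell(x)|_v\quad\text{if }v\in\Sigma,$$
where $\ell$ is Gaussian in $E^\vee\otimes K_v$. Conditioning on all
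coefficients of $\ell$ but one shows that $|\ell(x)|_v\le\eta\norm x_v$ has
probability $O(\eta)$, uniformly in $x$. Hence $U_v$ is the uniform limit,
as $\eta\to0$, of
$$U_{v,\eta}(x)=\EE\log\max\big(|\ell(x)|_v,\ \eta\norm x_v\big).$$
At an infinite place these functions are continuous and plurisubharmonic. At
a finite place, for $\eta\in|K_v^*|$, they are finite averages of logarithms
of lattice norms. Therefore $U_v$ is uniformly continuous near the unit
sphere, and the formula
$$\norm f_v(x)=|f(x)|_v\,e^{-dU_v(x)},$$
for forms $f$ of degree $d$, makes $\mathcal O(1)$ into a semipositive
adelic line bundle $\Lb$ in the sense of \cite{Zh2}. We write $\norm f_v$
for the supremum over $\PP(\C_v)$, and $\hh$ for the height attached to
$\Lb$. If $x\in E\otimes K_v$ is a unit vector, then $\ell(x)$ is Gaussian.
Consequently
\begin{equation}\label{splitheight}
\hh(x)=h(x)+a_1\qquad\text{for }x\in\PP(K_\Sigma).
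\end{equation}
\end{para}

\begin{para}
Let $Z\subseteq\PP$ be an integral closed subvariety over $K$, of dimension
$k-1$ and degree $\delta$. Let $m(Z)=(\Lb^{\,k}\cdot Z)/\delta$, the
arithmetic intersection number being normalised with the weights $\nu_v$.
For a point this is $\hh$. We use three standard facts on semipositive
adelic metrics on ample line bundles.

\smallskip
\noindent{\bf (A)} \emph{Induction formula} (\cite{BGS,CT}). There are
positive measures $\mu_{Z,v}$ of mass $\delta$ on the analytic spaces of $Z$
such that, for a form $f$ of degree $d$ not vanishing on $Z$,
$$(\Lb^{\,k-1}\cdot{\rm div}f|_Z)=d\,(\Lb^{\,k}\cdot Z)+
\sum_v\nu_v\int\log\norm f_v(x)\,d\mu_{Z,v}(x).$$
Its local version, for cycles and linear forms over $K_v$ which intersect
properly, reads
$$\lambda_v(Z;\ell_1,\dots,\ell_k)=
\lambda_v(Z\cdot{\rm div}\,\ell_k;\ell_1,\dots,\ell_{k-1})
-\int\log\norm{\ell_k}_v(x)\,d\mu_{Z,v}(x).$$
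Here $\lambda_v$ is the local height. It is symmetric in the forms, and
$(\Lb^{\,k}\cdot Z)=\sum\nu_v\lambda_v$ for forms over $K$.

\smallskip
\noindent{\bf (B)} \emph{Hilbert--Samuel theorem} (\cite[\S1]{Zh2},
\cite{CM}). The arithmetic degree of $H^0(Z,\mathcal O(d))$ with its
supremum norms is $d^k(\Lb^{\,k}\cdot Z)/k!+o(d^k)$. Let
$\sigma_1,\dots,\sigma_N$ be a $K$-basis of this space, so that
$N\sim\delta d^{k-1}/(k-1)!$. Expanding a determinant costs only
$O(N\log N)$, and so
$$\sum_v\nu_v\log\sup_{x_1,\dots,x_N\in Z(\C_v)}
\norm{\det(\sigma_i(x_j))}_v\ \le\ -Nd\,\big(m(Z)/k-o(1)\big).$$

\smallskip
\noindent{\bf (C)} \emph{Zhang's Nakai--Moishezon theorem} (\cite{Zh1},
\cite[\S1]{Zh2}; see also \cite{CM}). If $\inf_{\PP(\Qb)}\hh>0$, then for
arbitrarily large $d$ the forms of degree $d$ have a $K$-basis whose
elements $\sigma$ satisfy $\sum_v\nu_v\log\norm\sigma_v\le0$.
\end{para}

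\begin{para}
For a nonzero polynomial $f$ over $K$ whose variables are vectors of $E$ or
of $E^\vee$, put
$$M(f)=\sum_{v\in\Sigma}\nu_v\,\EE\log|f|_v+\sum_{v\notin\Sigma}\nu_v\log\norm f_v .$$
In the first sum the variables are independent and Gaussian. In the second,
$\norm f_v$ is the Gauss norm, that is, the supremum on the unit balls over
$\C_v$.

Let $F_Z(\ell_1,\dots,\ell_k)$ be the Chow form of $Z$. It is a form of
degree $\delta$ in $\ell_1\wedge\dots\wedge\ell_k$. For fixed
$\ell_2,\dots,\ell_k$ it either vanishes or factors as
\begin{equation}\label{factor}
F_Z(\ell,\ell_2,\dots,\ell_k)=A\cdot\ell(x_1)\cdots\ell(x_\delta),
\end{equation}
where the $x_j$ are the points of $Z$ cut out by $\ell_2,\dots,\ell_k$. Let
$s=n-k$ be the codimension of $Z$. A generator $\omega$ of $\bigwedge^nE$
identifies $\bigwedge^sE$ with $\bigwedge^kE^\vee$, dividing norms by
$\norm\omega_v$. This turns $F_Z$ into a polynomial $R_Z(y_1,\dots,y_s)$,
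which vanishes when the span of the $y_i$ meets $Z$.
\end{para}

\begin{lem}\label{chow}
We have
$$m(Z)=M(F_Z)/\delta=h(E)+D_k-D_s+M(R_Z)/\delta.$$
In particular, $m(\PP)=h(E)+D_n$.
\end{lem}

\begin{proof}
By (A) and \eqref{factor}, the number
$m_v=\lambda_v(Z;\ell_1,\dots,\ell_k)+\log|F_Z(\ell_1,\dots,\ell_k)|_v$ does
not depend on the forms. The product formula gives
$\delta\,m(Z)=\sum\nu_vm_v$. For $v\notin\Sigma$ it is classical that
$m_v=\log\norm{F_Z}_v$ (\cite[\S4.3]{BGS}). For $v\in\Sigma$ we have
$\EE\log\norm\ell_v(x)=0$ at every point $x$, by the choice of $U_v$.
Induction on $k$ and Fubini's theorem then give $\EE\lambda_v=0$ for
independent Gaussian forms. Hence $m_v=\EE\log|F_Z|_v$, which proves the
first equality.

For $v\in\Sigma$, both the common kernel of $k$ Gaussian forms and the span
of $s$ Gaussian vectors have the invariant law on the Grassmannian. Thus
$$\EE\log\frac{|F_Z(\ell)|_v}{\norm{\ell_1\wedge\dots\wedge\ell_k}_v^\delta}
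=\EE\log\frac{|R_Z(y)|_v}{\norm{y_1\wedge\dots\wedge y_s}_v^\delta}
+\delta\log\norm\omega_v .$$
For $v\notin\Sigma$ we have $\norm{F_Z}_v=\norm{R_Z}_v\norm\omega_v^\delta$.
Summing over $v$ and using \eqref{wedge} gives the second equality. If
$Z=\PP$, then $R_Z$ is a constant and $M(R_Z)=0$.
\end{proof}

\begin{lem}\label{compare}
Let $f\ne0$ be a form of degree $e$ over $K_v$ in any number of variables,
and let $G$ be Gaussian over $K_v$.
\begin{enumerate}
\item If $v$ is real and $G^\C$ is a complex Gaussian vector, then
$$\EE\log|f(G)|\ge\EE\log|f(G^\C)|-\tfrac e2\log2.$$
\item If $v$ is finite and $f$ has Gauss norm $1$, then
$\EE\log|f(G)|_v\ge e\log|\pi_v|_v/(q_v-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Jensen's formula, the mean of
$\log|\alpha\cos\theta+\beta\sin\theta|$ over $\theta$ is at least
$\log|\alpha+i\beta|-\log2$, for all $\alpha,\beta\in\C$. Let $G'$ be an
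independent copy of $G$, and apply this to the linear factors of the binary
form $f(XG+YG')$. As $G\cos\theta+G'\sin\theta$ is Gaussian, we get
$\EE\log|f(G)|\ge\EE\log|f(G+iG')|-e\log2$. Finally, $G+iG'$ has the law of
$\sqrt2\,G^\C$.

(2) Let $f$ be any polynomial of Gauss norm $1$, with reduction $\bar f$.
For an integral vector $a$ write $f(a+\pi_vX)=\pi_v^{\,j}f_a(X)$, where
$f_a$ has Gauss norm $1$. Taylor expansion at $a$ shows that
$$\deg\bar f_a\ \le\ j\ \le\ {\rm mult}_{\bar a}\,\bar f .$$
By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, the mean of
${\rm mult}_{\bar a}\bar f$ over all $\bar a$ is at most $(\deg\bar f)/q_v$.
Reveal the $\pi_v$-adic digits of $G$ one at a time, repeating this step,
and let $j_1,j_2,\dots$ be the exponents extracted. Then
$\EE j_i\le e/q_v^i$. Once some $j_i$ is zero, the remaining polynomial
takes only unit values. So the valuation of $f(G)$ is $\sum j_i$, and its
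mean is at most $e/(q_v-1)$.
\end{proof}

\begin{thm}\label{lower}
Suppose that $E$ is semistable with $h(E)=0$, and put
$B=\frac12\log(2n)+\kappa$. Then every integral $Z\subseteq\PP$ of dimension
$k-1$ and codimension $s$ satisfies $m(Z)\ge D_k-sB$.
\end{thm}

\begin{proof}
We may assume $s\ge1$. Write $R=R_Z$. Define $M^\C(R)$ like $M(R)$, but with
complex Gaussian vectors at all infinite places and Gauss norms at all
finite places. This number does not change under finite extensions of $K$.
Since $R$ has total degree $s\delta$, Lemma \ref{compare} gives
\begin{equation}\label{MC}
M(R)\ge M^\C(R)-s\delta\big(\tfrac12\log2+\kappa\big).
\end{equation}

Every quotient of $E\otimes\Qb$ has height at most $0$. Applying
\eqref{qbar} to successive quotients, we find a basis $e_1,\dots,e_n$ over a
number field $K_1\supseteq K$ such that the class of $e_i$ modulo
$e_1,\dots,e_{i-1}$ has height at most $\frac12\log n$. Let $b_{i,w}$ be the
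norm of this class at a place $w$ of $K_1$.

Give the coordinates in this basis integer weights $u_1<\dots<u_n$, and let
$R_0$ be the part of $R$ of lowest weight. For general weights, $R_0$ is an
eigenvector of the diagonal torus. The Chow variety is closed, so $R_0$ is
the form attached to an effective cycle fixed by this torus. Such a cycle is
a sum of coordinate subspaces (compare \cite{KSZ}). Hence
$$R_0=A\cdot p_{I_1}\cdots p_{I_\delta},$$
where $A\in K_1^*$ and $p_I$ is the $s\times s$ minor of $(y_1,\dots,y_s)$
on the set of rows $I$.

At a place $w$, Gram--Schmidt replaces $(e_i)$ by an orthogonal basis with
norms $b_{i,w}$. This substitution adds to each coordinate only coordinates
of higher weight, so it leaves $R_0$ unchanged. If $w$ is finite, it follows
that
$$\log\norm R_w\ \ge\ \log|A|_w-\sum_{j=1}^\delta\sum_{i\in I_j}\log b_{i,w}.$$
If $w$ is infinite, multiplying the new coordinates by
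$z^{u_1},\dots,z^{u_n}$ with $|z|=1$ preserves the complex Gaussian law.
Jensen's inequality in $z$ gives
$$\EE\log|R|_w\ \ge\ \EE\log|R_0|_w
=\log|A|_w-\sum_{j=1}^\delta\sum_{i\in I_j}\log b_{i,w}
+\frac\delta2\sum_{j=1}^s\psi(j).$$
We sum over $w$ and use the product formula and \eqref{abounds}. The result
is $M^\C(R)\ge\delta D_s-\frac12s\delta\log n$. Together with \eqref{MC} and
Lemma \ref{chow}, this proves the theorem.
\end{proof}

\section{Raising the absolute minimum}\label{s:raise}

We now enlarge the norms of $E$ at auxiliary places, until no algebraic
point has height much below $m(\PP)/n$.

\begin{para}\label{fields}
Given a finite set of places of $K$ and an integer $T\ge2$, there are
infinitely many extensions of degree $T$ in which these places split
completely. Indeed, take a polynomial which is close to a split separable
polynomial at these places and is Eisenstein at one further prime, and let
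that prime vary.

Let $v_0\notin\Sigma$, and let $E_1,\dots,E_T$ be adelic spaces obtained
from $E$ by changing only the norm at $v_0$. Write $m_i(Z)$ for the
corresponding heights. If $K'/K$ has degree $T$ and splits completely at
$\Sigma\cup\{v_0\}$, number the places above $v_0$ from $1$ to $T$. Let
$E(K')$ be $E\otimes K'$ with the norm of $E_i$ at the $i$-th of these
places and the norms of $E$ elsewhere.
\end{para}

\begin{lem}\label{generic}
Let $T$ be prime. Suppose that $\frac1T\sum_im_i(Z)\ge(\dim Z+1)\lambda$ for
every integral $Z\subseteq\PP$ over $K$. Then for every $\varepsilon>0$
there is a field $K'$ as above such that $E(K')$ satisfies
$\hh\ge\lambda-\varepsilon$ on $\PP(\Qb)$.
\end{lem}

\begin{proof}
Otherwise there are distinct such fields $K_j$ and points $x_j$ whose height
$\hh_j(x_j)$ for $E(K_j)$ is less than $\lambda-\varepsilon$. The Weil
heights of the $x_j$ are bounded. Let $Z$ be minimal among the closed
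subsets defined over $K$ which contain $x_j$ for infinitely many $j$, and
discard the other indices. Then $Z$ is irreducible over $K$, and a nonzero
section over $K$ of $\mathcal O(d)|_Z$ vanishes at $x_j$ for only finitely
many $j$.

Fix $d$ so large that the term $o(1)$ in (B) is at most $\varepsilon/2$ for
each $E_i$. Let $\sigma_1,\dots,\sigma_N$ be forms over $K$ restricting to a
basis of $H^0(Z,\mathcal O(d))$. Let $V_j\subseteq\Qb^N$ be the span of the
conjugates over $K_j$ of the vector $(\sigma_1(x_j),\dots,\sigma_N(x_j))$.
It is defined over $K_j$, and its height is bounded by Hadamard's
inequality. By Northcott's theorem, only finitely many subspaces occur. One
that occurs twice is defined over $K$, because distinct fields $K_j$
intersect in $K$. If it is proper, it yields a nonzero section over $K$
vanishing at the corresponding points $x_j$, so it occurs only finitely
often. Therefore $V_j=\Qb^N$ for large $j$.

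For such $j$ there are conjugates $z_1,\dots,z_N$ of $x_j$ over $K_j$ with
$\det(\sigma_a(z_b))\neq0$. Apply the product formula to this determinant.
The left side of the inequality in (B) for $E(K_j)$ is the average of those
for $E_1,\dots,E_T$. Hence
$$0\le Nd\,\hh_j(x_j)-Nd\,(\lambda-\varepsilon/2),$$
which is a contradiction.
\end{proof}

\begin{thm}\label{raise}
Let $E$ be semistable with $h(E)=0$, let $0<\varepsilon<1$, and put
$t=B+a_n-D_n/n>0$. There are a finite extension $K'\subseteq K_\Sigma$ of
$K$ and an adelic space $E'$, obtained from $E\otimes K'$ by enlarging
norms, such that $h(E')\le nt+\varepsilon$ and
$$\hh_{E'}(x)\ge\frac{h(E')+D_n}n-2\varepsilon\qquad\text{for all }x\in\PP(\Qb).$$
\end{thm}

\begin{proof}
Choose a prime $T\ge n(nt+1)/\varepsilon$ and a place $v_0\notin\Sigma$ with
$q_{v_0}\ge T$. Replace $K$ by an extension of large degree which splits
completely at $\Sigma\cup\{v_0\}$, and $v_0$ by one place above it. We may
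then assume that $\log q_{v_0}\le\varepsilon[K:\Q]$. So there is an integer
$b>0$ for which $\tau=b\log q_{v_0}/[K:\Q]$ lies in $[nt,nt+\varepsilon]$.

We work at $v_0$ and drop it from the notation. A Vandermonde matrix over
the residue field provides linear forms $\varphi_1,\dots,\varphi_T$ over
$K_{v_0}$, any $n$ of which form an orthonormal basis. Let $E_i$ have the
norm
$$\norm x_i=\max\big(\norm x,\ |\pi|^{-b}|\varphi_i(x)|\big).$$
Then $h(E_i)=\tau$. For $0\neq x\in E\otimes\C_{v_0}$, at most $n-1$ indices
satisfy $|\varphi_i(x)|<\norm x$. Consequently
\begin{equation}\label{gain}
\frac{\nu_{v_0}}T\sum_i\log\frac{\norm x_i}{\norm x}
\ \ge\ \Big(1-\frac nT\Big)\tau\ \ge\ \tau-\varepsilon .
\end{equation}

Let $Z$ be integral, of dimension $k-1$ and codimension $s$. Choose
$\ell_2,\dots,\ell_k$ in the unit ball over $\C_{v_0}$ such that
\eqref{factor} has the same Gauss norm as $F_Z$. Then
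$\norm{F_Z}=|A|\prod_j\norm{x_j}$. The dual unit ball of $E_i$ contains that
of $E$, so $\norm{F_Z}_i\ge|A|\prod_j\norm{x_j}_i$. Lemma \ref{chow},
\eqref{gain} and Theorem \ref{lower} give
$$\frac1T\sum_im_i(Z)\ \ge\ m(Z)+\tau-\varepsilon\ \ge\ D_k-sB+\tau-\varepsilon .$$
As the $a_j$ increase, we have $D_k\ge D_n-sa_n$, and therefore
$$D_k-sB\ \ge\ \frac knD_n-st\ \ge\ \frac knD_n-\frac sn\tau .$$
Thus Lemma \ref{generic} applies with $\lambda=(\tau+D_n)/n-\varepsilon$.
The space $E'=E(K')$ which it provides has height $\tau$ and the required
property.
\end{proof}

\section{Totally split complete intersections}\label{s:split}

In this section a lower bound for $\hh$ on all algebraic points is converted
into an upper bound at some totally split point. Put $r=n-1$.

\begin{lem}\label{local}
Let $v\in\Sigma$ and $\varepsilon>0$. For all large $d$ there are forms
$P_1,\dots,P_r$ of degree $d$ over $K_v$, with
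$\norm{P_i}_v\le e^{\varepsilon d}$, which have the following property. Any
forms $f_1,\dots,f_r$ of degree $d$ over $K_v$ with
$\norm{f_i-P_i}_v\le e^{-\varepsilon d}$ have $d^r$ distinct simple common
zeros in $\PP(K_v)$.
\end{lem}

\begin{proof}
Take independent Gaussian linear forms $\ell_{ij}$, for $1\le i\le r$ and
$1\le j\le d$, and put $P_i=\prod_j\ell_{ij}$. For $J=(j_1,\dots,j_r)$, let
$z_J\in E\otimes K_v$ be a unit vector annihilated by
$\ell_{1j_1},\dots,\ell_{rj_r}$ and depending only on these forms. Put
$\beta_{J,i}=\prod_{j\ne j_i}\ell_{ij}(z_J)$. With probability tending to
$1$ as $d\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] $\norm{P_i}_v\le e^{\varepsilon d}$ for all $i$.
\item[(ii)] Every $\ell_{ij}$ has norm at most $d$ in $E^\vee\otimes K_v$,
and any $n$ of them have a wedge product of norm at least $d^{-n^2-n}$.
\item[(iii)] $|\beta_{J,i}|_v\ge\exp\big(dU_v(z_J)-\varepsilon d/2\big)$ for
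all $J$ and $i$.
\end{enumerate}
For (i), choose $\eta$ with $U_{v,\eta}\le U_v+\varepsilon/2$. The averages
$\frac1d\sum_j\log\max(|\ell_{ij}(x)|_v,\eta)$ tend to $U_{v,\eta}(x)$
uniformly on the unit sphere, by the law of large numbers. The uniformity
comes from compactness if $v$ is infinite. If $v$ is finite, it holds
because only the class of $\ell_{ij}$ modulo a fixed power of $\pi_v$
matters.

For (ii), the norm of the wedge product is a product of $n$ norms of
Gaussian vectors. It is therefore less than $d^{-n^2-n}$ with probability
$O(d^{-n-1})$, and there are $O(d^n)$ choices of forms. For (iii), condition
on $z_J$. The factors of $\beta_{J,i}$ are then independent Gaussians, and
$\EE|g|_v^{-1/2}<\infty$. By Chernoff's bound each of the $rd^r$
inequalities fails with exponentially small probability.

Fix forms satisfying (i)--(iii), fix $J$, and put $A=n^2+2n$. By (ii) and
Hadamard's inequality, $|\ell_{ij}(z_J)|_v\ge d^{-A}$ whenever $j\ne j_i$.
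By Cramer's rule there are $w_1,\dots,w_r\in E\otimes K_v$, of norm at most
$d^A$, which are dual to $\ell_{1j_1},\dots,\ell_{rj_r}$. Choose
$\rho\in|K_v^*|$ with $\rho\asymp d^{-2A-3}$. For $u\in\C_v^r$ with
$\max|u_i|_v\le\rho$, put $x(u)=z_J+\sum u_iw_i$. Then
$$\ell_{ij}(x(u))=\ell_{ij}(z_J)\big(1+O(d^{-2})\big)\quad(j\ne j_i),\qquad
P_i(x(u))=\beta_{J,i}\,u_i\big(1+O(d^{-1})\big).$$
Moreover $U_v(x(u))=U_v(z_J)+o(1)$ by \ref{metric}. With (iii) and the
hypothesis on $f_i$ we obtain
$$f_i(x(u))/\beta_{J,i}=u_i+\phi_i(u),$$
where $\phi_i$ is a polynomial over $K_v$ which is $o(\rho)$ on the
polydisc, uniformly in $J$.

For large $d$, the map $u\mapsto-\phi(u)$ is a contraction of the polydisc
of radius $\rho$ in $K_v^r$ if $v$ is finite. If $v$ is infinite, it is a
contraction of the polydisc of radius $\rho/2$, by Cauchy's estimates. Its
fixed point gives a simple common zero $x_J$ of the $f_i$, of norm $1+o(1)$.
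We have $|\ell_{ij}(x_J)|_v\le\rho$ for $j=j_i$ and
$|\ell_{ij}(x_J)|_v\ge\frac12d^{-A}$ otherwise. Hence the $d^r$ points $x_J$
are distinct in $\PP(K_v)$.
\end{proof}

\begin{thm}\label{split}
If $\hh\ge\lambda$ on $\PP(\Qb)$, then
$\inf_{\PP(K_\Sigma)}\hh\le h(E)+D_n-(n-1)\lambda$.
\end{thm}

\begin{proof}
Let $\varepsilon>0$. Multiplying the archimedean norms by $e^\theta$ adds
$\theta$ to $\hh$ and $\lambda$, and $n\theta$ to $h(E)$. This does not
affect the statement, so we may assume $\lambda=\varepsilon$. Below, implied
constants depend only on $K$ and $\Sigma$.

Take $d$ large and a basis $\sigma_1,\dots,\sigma_N$ as in (C). By
Minkowski's theorem we may multiply each $\sigma_a$ by an element of $K^*$
so that $\norm{\sigma_a}_v\le1$ at all finite places and
$\norm{\sigma_a}_v\ll1$ at the infinite ones. For $v\in\Sigma$, let
$P_{i,v}$ be the forms of Lemma \ref{local}, and choose $\alpha_v\in K_v$
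with $|\alpha_v|_v\asymp e^{2\varepsilon d}$.

Given $(\xi_v)\in\prod_{v\in\Sigma}K_v$, strong approximation provides
$\xi\in K$, integral outside $\Sigma$, with $|\xi-\xi_v|_v\ll1$ for
$v\in\Sigma$. Apply this to the coordinates of $(\alpha_vP_{i,v})_v$ in our
basis. We obtain forms $f_1,\dots,f_r$ over $K$ with
$$\norm{f_i}_v\le1\quad(v\notin\Sigma),\qquad
\norm{f_i-\alpha_vP_{i,v}}_v\ll N\quad(v\in\Sigma).$$
Since $N\le(d+1)^r$, for large $d$ and $v\in\Sigma$ we have
$\norm{f_i}_v\le e^{4\varepsilon d}$, and Lemma \ref{local} applies to the
forms $f_i/\alpha_v$.

So the scheme $Y=\{f_1=\dots=f_r=0\}$ has $d^r$ simple points in $\PP(K_v)$
for each $v\in\Sigma$. By B\'ezout's inequality, the degrees of all
irreducible components of $Y$ add up to at most $d^r$. Hence $Y$ has no
other points. It is thus finite and reduced, and it splits over each $K_v$
with $v\in\Sigma$. This means that $Y(\Qb)\subseteq\PP(K_\Sigma)$.

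As $Y$ is finite, the hypersurfaces $f_i=0$ intersect properly. Applying (A)
$r$ times, we find
$$\frac1{d^r}\sum_{x\in Y(\Qb)}\hh(x)\ \le\
m(\PP)+\frac1d\sum_{i,v}\nu_v\log\norm{f_i}_v\ \le\ m(\PP)+4r|\Sigma|\varepsilon .$$
By Lemma \ref{chow}, the right side equals
$h(E)+D_n-r\lambda+r(1+4|\Sigma|)\varepsilon$. Since $\varepsilon$ was
arbitrary, the theorem follows.
\end{proof}

\section{Proof of the Main Theorem}

Both bounds come from the deformed spaces of \S\ref{s:raise}, whose minimum
over $K_\Sigma$ we can now determine up to an arbitrarily small error.

\begin{thm}[Main Theorem]\label{main}
Let $K$ be a number field and let $\Sigma$ be a finite set of places of $K$
containing the infinite ones. For every $n\ge2$ we have
$$\sqrt{n/2}\cdot e^{(1-2/n)\kappa}\ \le\ e^{D_n/n-a_1}\ \le\ c(K_\Sigma,n)
\ \le\ 2e^{\gamma/2}\cdot n\cdot e^{2\kappa}.$$
\end{thm}

\begin{proof}
Let $E$ be a semistable space of dimension $n$ over a number field in
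$K_\Sigma$. By \ref{sigma} we may assume that this field is $K$; the numbers
$a_j$ do not change. After scaling, we may also assume $h(E)=0$. Let $E'$ be
given by Theorem \ref{raise}. That theorem, Theorem \ref{split} and
\eqref{splitheight} show that
\begin{equation}\label{both}
\frac{D_n}n-a_1-2\varepsilon\ \le\ \inf_{x\in\PP(K_\Sigma)}h_{E'}(x)-\frac{h(E')}n
\ \le\ \frac{D_n}n-a_1+2(n-1)\varepsilon .
\end{equation}
Take for $E$ the standard space $K^n$ and let $\varepsilon\to0$. The left
inequality gives $c(K_\Sigma,n)\ge e^{D_n/n-a_1}$.

For the upper bound, recall that $h_E\le h_{E'}$ and
$h(E')\le nt+\varepsilon$. The right inequality in \eqref{both}, with
$\varepsilon\to0$, and \eqref{abounds} give
$$\inf_{\PP(K_\Sigma)}h_E\ \le\ t+\frac{D_n}n-a_1\ =\ B+a_n-a_1
\ \le\ \log(2n)+\frac\gamma2+2\kappa .$$
If $E$ is not semistable, apply this to a semistable subspace whose height
per dimension is at most $h(E)/n$. This suffices because the bound increases
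with $n$ and is trivial in dimension $1$.

It remains to estimate $D_n/n-a_1=\frac1n\sum_j(a_j-a_1)$ by means of
\eqref{aj}. A complex place contributes $\nu_v$ times
$\frac12(\frac12+\dots+\frac1n)$, which is at least
$\frac12\nu_v\log(n/2)$. A real place contributes at least as much per unit
of weight, because $\psi(j)-\psi(j/2)$ decreases in $j$ by the duplication
formula. The finite places contribute at least $(1-2/n)\kappa$, because
$\sum_{j\ge1}(q-1)/(q^j-1)\le2$ for $q\ge2$.
\end{proof}

\begin{para}
Since $2e^{\gamma/2}<2.67$, the two examples in \ref{sigma} give the theorem
of the introduction.
\end{para}

\begin{rem}
For $\Q^{\rm tr}$ the lower bound $e^{D_n/n-a_1}$ is asymptotic to
$\sqrt2\cdot c(\Qb,n)$ as $n\to\infty$. For $\Q^{{\rm t}p}$ it is asymptotic
to $p^{1/(p-1)}c(\Qb,n)$. The table lists its first values, truncated to two
decimals, next to those of \eqref{qbar}.
\begin{center}
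\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $c(\Qb,n)$ & $c(\Q^{\rm tr},n)\ge$ & $c(\Q^{{\rm t}2},n)\ge$\\
\hline
2 & 1.28 & 1.41 & 1.61\\
3 & 1.51 & 1.75 & 2.15\\
4 & 1.71 & 2.05 & 2.63\\
5 & 1.89 & 2.32 & 3.05\\
\hline
\end{tabular}
\end{center}
\end{rem}

\begin{thebibliography}{99}
\bibitem{BV} E. Bombieri, J. Vaaler, On Siegel's lemma, \emph{Invent. Math.}
73 (1983).
\bibitem{BZ} E. Bombieri, U. Zannier, A note on heights in certain infinite
extensions of $\Q$, \emph{Rend. Lincei Mat. Appl.} 12 (2001).
\bibitem{BGS} J.-B. Bost, H. Gillet, C. Soul\'e, Heights of projective
varieties and positive Green forms, \emph{J. Amer. Math. Soc.} 7 (1994).
\bibitem{CT} A. Chambert-Loir, A. Thuillier, Mesures de Mahler et
\'equidistribution logarithmique, \emph{Ann. Inst. Fourier} 59 (2009).
\bibitem{CM} H. Chen, A. Moriwaki, Hilbert--Samuel formula and positivity
over adelic curves, arXiv:2207.02033.
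\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf, M. Sudan, Extensions to the
method of multiplicities, with applications to Kakeya sets and mergers,
\emph{SIAM J. Comput.} 42 (2013).
\bibitem{FP} P. Fili, C. Petsche, Energy integrals over local fields and
global height bounds, \emph{Int. Math. Res. Not.} (2015).
\bibitem{GR13} \'E. Gaudron, G. R\'emond, Minima, pentes et alg\`ebre
tensorielle, \emph{Israel J. Math.} 195 (2013).
\bibitem{GR17} \'E. Gaudron, G. R\'emond, Corps de Siegel, \emph{J. reine
angew. Math.} 726 (2017).
\bibitem{KSZ} M. Kapranov, B. Sturmfels, A. Zelevinsky, Chow polytopes and
general resultants, \emph{Duke Math. J.} 67 (1992).
\bibitem{Ro} R. M. Robinson, Conjugate algebraic integers in real point
sets, \emph{Math. Z.} 84 (1964).
\bibitem{RT} D. Roy, J. L. Thunder, An absolute Siegel's lemma, \emph{J.
reine angew. Math.} 476 (1996).
\bibitem{Ru} R. Rumely, The Fekete--Szeg\H o theorem with local rationality
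conditions on curves, arXiv:1203.1213.
\bibitem{Sm} A. Smith, Algebraic integers with conjugates in a prescribed
distribution, \emph{Ann. of Math.} 200 (2024).
\bibitem{Zh1} S. Zhang, Positive line bundles on arithmetic varieties,
\emph{J. Amer. Math. Soc.} 8 (1995).
\bibitem{Zh2} S. Zhang, Small points and adelic metrics, \emph{J. Algebraic
Geom.} 4 (1995).
\end{thebibliography}

\end{document}
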